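# Instanton homology and the detection of spinal links on thickened surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A link in a thickened surface is *spinal* if it is obtained by placing braids at the vertices of a ribbon graph whose complementary regions have positive genus or meet the boundary. We prove that Asaeda–Przytycki–Sikora (APS) homology determines every spinal link up to finitely many possibilities, and detects it when the braids have at most four strands. Thus APS homology detects infinitely many knots with crossings in every thickened surface of negative Euler characteristic, and every link is detected after a stabilization. We also show that the rank of APS homology recognizes diagrams of this kind within their homotopy classes. The main tool is that APS homology decides whether a link can be isotoped to meet a vertical disk, or a non-separating vertical annulus, at most once.

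## 1. Introduction

Let $\Sigma$ be a compact connected oriented surface and let $I=[-1,1]$. Asaeda, Przytycki and Sikora [APS] extended Khovanov homology [Kh] to links in the interior of $I\times\Sigma$. We write $\operatorname{APS}(L)$ for their invariant with coefficients in $\mathbb F=\mathbb Z/2$.

Besides the homological and quantum gradings, $\operatorname{APS}(L)$ has a *curve grading*. It takes values in the free abelian group on the set $\mathcal C(\Sigma)$ of isotopy classes of non-contractible simple closed curves. Two links *have the same APS homology* if there is an isomorphism that preserves the curve grading and shifts the other two gradings by constants. APS homology *detects* $L$ if every link with the same APS homology is isotopic to $L$ as an unoriented link.

Kronheimer and Mrowka [KM2] showed that Khovanov homology detects the unknot. Xie and Zhang [XZ2] asked whether, on every surface, rank two characterizes the knots embedded in $\{0\}\times\Sigma$. This is known for the annulus [XZ1] and the torus [XZ2], and Li, Xie and Zhang [LXZ] proved it in genus zero. In the annulus, various closed braids are also known to be detected [BM, Sau]. When $\chi(\Sigma)<0$, we know of no earlier detection result for a link that needs crossings. This paper gives such a result for the following class.

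**Definition 1.1.** A compact subsurface $F\subset\operatorname{int}\Sigma$ is *ample* if every component of $\Sigma\setminus F$ has positive genus or contains a component of $\partial\Sigma$.

Suppose an ample $F$ is a union of disjoint squares $B_1,\dots,B_p$ ($p\ge1$) and disjoint bands. Suppose the bands meet $B_i$ in $k_i\ge1$ ends on its top side and $k_i$ ends on its bottom side. Given $(k_i,k_i)$-tangles $X_i\subset I\times B_i$, let $L(X_1,\dots,X_p)$ be their union with the cores of the bands. This link is *spinal* if every $X_i$ is a braid.

**Theorem 1.2.** *Suppose $L'$ has the same APS homology as a spinal link $L=L(\beta_1,\dots,\beta_p)$.*

1. *$L'$ is isotopic to $L(\beta_1',\dots,\beta_p')$, where $\beta_i'$ is a braid with the same image as $\beta_i$ in the Temperley–Lieb algebra.*
2. *There are only finitely many such $L'$ up to isotopy.*
3. *If $k_i\le4$ for all $i$, then $L'$ is isotopic to $L$.*

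The case $k_i=4$ of (3) uses the recent preprint [BBB]. Nothing else depends on it.

For example, APS homology detects the link given by any diagram with an ample regular neighborhood, even after the crossings are replaced by arbitrary twist regions. Any diagram acquires this property when a handle is added in each of its regions. So every virtual link has a representative that is detected.

If $\chi(\Sigma)<0$, then $\Sigma$ contains an ample one-holed torus or pair of pants, built from one square and two bands. The braids $\sigma_1^n$ with $n$ of a suitable parity then give infinitely many detected knots.

The rank alone also has a detection property. For a diagram $D$, put $N(D)=\sum_u2^{|D_u|}$, where $D_u$ runs over the complete resolutions and $|D_u|$ is the number of circles.

**Theorem 1.3.** *Let $D$ be a non-empty diagram whose regular neighborhood is ample, and let $L$ be homotopic to the link given by $D$. Then $\operatorname{rank}\operatorname{APS}(L)\ge N(D)$. Equality holds if and only if $L$ has a diagram obtained from $D$ by changing some crossings.*

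As a by-product we obtain [LXZ, Conjecture 1.1].

**Corollary 1.4.** *A non-empty link $L\subset I\times\Sigma$ has $\operatorname{rank}\operatorname{APS}(L)\ge2$, with equality exactly when it is isotopic to a knot in $\{0\}\times\Sigma$.*

Let $c\subset\Sigma$ be a simple closed curve or a properly embedded arc. Let $\operatorname{wrap}_c(L)$ be the least number of points in which a link isotopic to $L$ meets $I\times c$. Define
$$\deg_c(L)=\max\sum_\gamma|s_\gamma|\,i(\gamma,c),$$
where $s=\sum s_\gamma[\gamma]$ runs over the curve gradings in which $\operatorname{APS}(L)$ is non-zero, and $\max\emptyset=0$. Clearly $\deg_c(L)\le\operatorname{wrap}_c(L)$. The geometric input for the results above is the following.

**Theorem 1.5.** *Suppose $\Sigma$ is not a sphere or a closed torus, and $c$ is a non-separating simple closed curve or a properly embedded arc. If $\deg_c(L)\le1$, then $\operatorname{wrap}_c(L)=\deg_c(L)$.*

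The proof uses singular instanton homology and faces two difficulties, both pointed out in [LXZ].

First, the second page of Kronheimer–Mrowka's spectral sequence is not APS homology. In genus zero, [LXZ] compares the two by computing the edge maps up to powers of $i$ and using a filtration of Winkeler [Win]. We filter by Euler characteristic instead. This grading comes from Bar-Natan's cobordism category [BN1], and its role on surfaces was developed by Queffelec and Wedrich [QW]. We do not compute the remaining maps or their signs. We lift a chain contraction from $\mathbb F$ to $\mathbb C$ by an integrality argument.

Second, the Thurston norm only sees the homology class of $c$. We add a fixed link outside $I\times\Sigma$ which forces a minimizing surface to lie over the isotopy class of $c$.

The last step of Theorem 1.2 combines Grigsby–Ni's braid detection theorem [GN] with the Burau representation, as [Sau] does in the annulus.

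We do not know whether the ambiguity in Theorem 1.2(2) really occurs for five or more strands. We also say nothing about $\deg_c(L)\ge2$. There, even for the annulus, the equality of Theorem 1.5 is the open categorified wrapping number conjecture (see [Ren]).

Section 2 collects background. Sections 3 and 4 compare APS homology with instanton homology. Section 5 proves Theorem 1.5, and Section 6 proves the remaining results.

## 2. Preliminaries

### 2.1. Notation and conventions

Everything is smooth. Closed curves on surfaces are simple, and $i(\cdot,\cdot)$ is the geometric intersection number. A *multicurve* is a closed $1$-manifold in a surface with no contractible component. Link cobordisms need not be orientable.

### 2.2. APS homology

To a contractible circle assign the $\mathbb F$-vector space with basis $\mathbf v_\pm$. To a non-contractible circle assign the space with basis $\mathbf w_\pm$. For a diagram $D$, the APS complex is the direct sum, over the resolutions $D_u$, of the tensor products of these spaces. The edge maps of the cube are as follows.

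- **(a)** On three contractible circles, they are Khovanov's multiplication and comultiplication, with unit $\mathbf v_+$.
- **(b)** If a non-contractible circle absorbs or emits a contractible one, then $\mathbf v_+\otimes\mathbf w\mapsto\mathbf w$ and $\mathbf v_-\otimes\mathbf w\mapsto0$, or $\mathbf w\mapsto\mathbf v_-\otimes\mathbf w$.
- **(c)** If two non-contractible circles merge into a contractible one, then $\mathbf w_\pm\otimes\mathbf w_\mp\mapsto\mathbf v_-$ and $\mathbf w_\pm\otimes\mathbf w_\pm\mapsto0$. In the other direction, $\mathbf v_+\mapsto\mathbf w_+\otimes\mathbf w_-+\mathbf w_-\otimes\mathbf w_+$ and $\mathbf v_-\mapsto0$.
- **(d)** If all circles involved are non-contractible, the map is zero. This includes saddles from one circle to one circle.

A generator at $u$ has gradings $h=|u|$ and $j=|u|+\#\mathbf v_+-\#\mathbf v_-$. Each circle $\gamma$ labelled $\mathbf w_\pm$ contributes $\pm[\gamma]$ to its curve grading $s$. The homology is a link invariant up to an overall shift of $(h,j)$ [APS].

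The following properties are immediate from the definition.

- **(P1)** Exchanging $\mathbf w_+$ and $\mathbf w_-$ on the circles of one isotopy class is an automorphism. So the set of curve gradings is invariant under changing the sign of any single coefficient.
- **(P2)** If $D$ lies in a $\pi_1$-injective subsurface $\Sigma'$, its complexes in $\Sigma'$ and $\Sigma$ coincide. The curve gradings are related by the map $\mathcal C(\Sigma')\to\mathcal C(\Sigma)$.
- **(P3)** Adding a split link contained in a ball tensors APS homology with a non-zero space in curve grading $0$.

### 2.3. Singular instanton homology

We follow [LXZ, Section 2] and use complex coefficients. Let $Y$ be a closed connected oriented $3$-manifold, $L\subset Y$ a link, and $\omega\subset Y\setminus L$ a closed $1$-manifold. A closed connected oriented surface is *non-integral* if it meets $L$ an odd number of times, or if it misses $L$ and meets $\omega$ an odd number of times.

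If such a surface exists, the group $\operatorname I(Y,L,\omega)$ is defined. It has commuting operators $\mu(\mathrm{pt})$ and $\mu(\alpha)=\mu^{\rm orb}(\alpha)$, the latter linear in $\alpha\in H_2(Y)$. Let $\operatorname I^{(2)}(Y,L,\omega)$ be the generalized eigenspace of $\mu(\mathrm{pt})$ with eigenvalue $2$.

Link cobordisms in $[0,1]\times(Y\setminus\omega)$ induce maps commuting with these operators. The maps are well defined, isotopy invariant and functorial, all up to sign.

For a connected surface $G$ of genus $g$ meeting $L$ transversely in $n$ points, put $x(G)=\max(0,2g-2+n)$. Extend $x$ additively to disconnected surfaces. We use four results.

**(I1)** [KM1, Corollary 7.2], [XZ1, Proposition 6.1]. If $G$ is non-integral and $g\ge1$, the eigenvalues of $\mu(G)$ on $\operatorname I^{(2)}$ are integers of absolute value at most $x(G)$.

**(I2)** [XZ2, Theorem 2.1]. Suppose $Y\setminus L$ is irreducible, $G$ is connected and minimizes $x$ in its homology class, and $|G\cdot L|$ is odd and at least $3$. Then $2g-2+n$ is an eigenvalue of $\mu(G)$ on $\operatorname I^{(2)}(Y,L,\omega)$.

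**(I3)** [KM2, Section 6]. A collection of crossings of $L$ gives a spectral sequence converging to $\operatorname I(Y,L,\omega)$. Its first page is the direct sum of the groups of the resolutions, and its first differential is a signed sum of the saddle maps. It restricts to the simultaneous generalized eigenspaces of $\mu(\mathrm{pt})$ and $\mu(\alpha)$; see [Xie, Section 5] and [XZ2, Lemma 5.4].

**(I4)** For $(T^3,S^1\times\mathrm{pt})$, the group $\operatorname I^{(2)}$ has dimension $1$ for the empty link and $2$ for the unknot. Unknotted closed surfaces of genus $0$, $1$, $2$ act on the first group by $0$, $\pm2$, $0$. This is [Xie, Proposition 5.9], transferred to $T^3$ as in [LXZ, Sections 4.1 and 5.2].

Depending on conventions, the cube in (I3) is that of the diagram or of its mirror. The two APS complexes are dual and have the same $\deg_c$, so this makes no difference below.

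## 3. Annular cobordisms

In Sections 3 and 4, $R$ is a closed connected oriented surface of genus at least two, $c\subset R$ is a non-separating curve, and $d\ge0$ is an integer. For a multicurve $m$, put $|m|_c=\sum_{\gamma\subset m}i(\gamma,c)$.

### 3.1. The category $\mathcal T$

An *annular cobordism* between multicurves $m$ and $m'$ is a cobordism in $[0,1]\times R$ whose components are annuli. Each annulus is a *cap* (both ends on $m$), a *cup* (both ends on $m'$), or *vertical*. The vertical annuli determine a multicurve $n$, the *through part*. The cobordism factors as caps from $m$ to $n$, followed by cups from $n$ to $m'$.

Since $\chi(R)<0$, parallel circles in a multicurve are linearly ordered. By the classification of incompressible annuli in a product [Wal, §3], an annular cobordism is determined up to isotopy rel boundary by the way it pairs its boundary circles. The pairings that occur consist of one Temperley–Lieb diagram for each isotopy class of circles.

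Gluing two annular cobordisms composes these diagrams. Each closed loop gives a torus that bounds a solid torus in $[0,1]\times R$.

Let $\mathcal T$ be the $\mathbb F$-linear category spanned by annular cobordisms, where a composite containing a torus is zero. Define $\Phi(m)=\bigotimes_{\gamma\subset m}\langle\mathbf w_+,\mathbf w_-\rangle$. Let a cup insert $\mathbf w_+\otimes\mathbf w_-+\mathbf w_-\otimes\mathbf w_+$, and let a cap apply the dual pairing. This makes $\Phi$ a functor that preserves the curve grading. It is faithful, because distinct crossingless matchings give linearly independent tensors.

Let $D$ be a diagram of $L$ on $R$. A *state* $x$ is a resolution $D_u$ with a label $\mathbf v_\pm$ on each contractible circle. Let $m_x$ be the union of the non-contractible circles of $D_u$.

Suppose an edge of the cube leads from the resolution of $x$ to that of $y$. Form $S_{xy}\subset[0,1]\times R$ by capping off the contractible boundary circles of the saddle cobordism with disks. Put a *dot* on the disk of each circle labelled $\mathbf v_-$ in $x$, and of each circle labelled $\mathbf v_+$ in $y$. Then
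$$j(y)-j(x)=-\chi(S_{xy})+2\,\#\{\text{dots}\}.\tag{3.1}$$

The closed components of $S_{xy}$ are spheres, and no component is a disk. Suppose every sphere carries a dot. Then each component contributes non-negatively to (3.1), so $j(y)\ge j(x)$. Equality holds exactly when every sphere has one dot and the other components are undotted annuli. In that case let $\partial_{xy}\colon m_x\to m_y$ be the resulting annular cobordism. In all other cases put $\partial_{xy}=0$.

Let $C=(\bigoplus_xm_x,\partial)$. Comparison with (a)–(d) shows that $\Phi(C)$ is the APS complex of $D$. Since $\Phi$ is faithful, $\partial^2=0$.

### 3.2. A contraction

Let $\mathcal I\subset\mathcal T$ be spanned by the annular cobordisms whose through part $n$ has $|n|_c\le d$. It is an ideal.

**Lemma 3.1.** *If $\deg_c(L)\le d$, there is an endomorphism $\eta$ of $\bigoplus_xm_x$ such that $\partial\eta+\eta\partial\equiv\mathrm{id}\pmod{\mathcal I}$.*

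*Proof.* We use the cell modules of Graham and Lehrer [GL]. For a multicurve $n$, let $\Delta_n(m)$ be the quotient of $\mathcal T(n,m)$ by the cobordisms that contain a cap. This is a functor of $m$. Write $n'\ge n$ if $n'$ is obtained from $n$ by adding pairs of parallel circles. Let $\Phi_n$ be the summand of $\Phi$ in curve grading $\sum_{\gamma\subset n}[\gamma]$.

We claim that $\Phi_n$ has a filtration whose quotients are the $\Delta_{n'}$ with $n'\ge n$, each occurring once. Let $P_t\subset\Phi_n$ be the subfunctor generated by the values on multicurves with at most $t$ components.

Suppose $n'$ has $t$ components. Then $\Phi_n(n')=0$ unless $n'\ge n$. Exchanging opposite labels on adjacent parallel circles changes a generator by an element in the image of a cup. So $\Phi_n(n')$ is spanned by one vector modulo $P_{t-1}$. Hence $P_t/P_{t-1}$ is a quotient of $\bigoplus\Delta_{n'}$, summed over the $n'\ge n$ with $t$ components.

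It remains to compare dimensions, which can be done one isotopy class at a time. Suppose $m,n,n'$ contain $a,b,b'$ circles of a class. Its factor in $\Phi_n(m)$ has dimension $\binom a{(a-b)/2}$. Its factor in $\Delta_{n'}(m)$ has dimension
$$\binom a{(a-b')/2}-\binom a{(a-b')/2-1}.$$
The sum over $b'=b,b+2,\dots$ telescopes, which proves the claim.

By hypothesis $\Phi_n(C)$ is acyclic whenever $|n|_c>d$. Also $n'\ge n$ implies $|n'|_c\ge|n|_c$, and only finitely many $\Delta_{n'}(C)$ are non-zero. Descending induction shows that $\Delta_n(C)$ is acyclic whenever $|n|_c>d$.

Now filter the functor $(\mathcal T/\mathcal I)(m,-)$ by the number of vertical annuli. Postcomposition either lowers this number or leaves the caps unchanged. So the quotients are direct sums of functors $\Delta_n$ with $|n|_c>d$. Therefore $(\mathcal T/\mathcal I)(m,C)$ is acyclic for every $m$. Since $C$ is bounded, its endomorphism complex in $\mathcal T/\mathcal I$ is acyclic, and the identity is a boundary. ∎

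## 4. Instanton homology for links in thickened surfaces

### 4.1. The ambient manifold

View $I$ as a proper subarc of $S^1$, and call the surfaces $\{t\}\times R$ *levels*. Choose a curve $e\subset R\setminus c$ such that $[c]$ and $[e]$ are linearly independent in $H_1(R)$. Place $e$ in a level outside $I\times R$.

Let $Q$ be a torus with an open disk removed. Form $Y$ from $S^1\times R$ by replacing a thin tubular neighborhood $D^2\times e$ with $Q\times e$.

The torus $T=S^1\times c$ lies in $Y$, as do the levels that miss this neighborhood. From now on we consider only those levels. Collapsing $Q$ to $D^2$ and projecting gives a map $\rho\colon Y\to R$ that restricts to the identity on each level.

Let $u_1,u_2\subset Q$ be curves that meet once, and put $T_k=u_k\times e$. Let $\Lambda\subset H_2(Y)$ be spanned by $[T_1]$ and $[T_2]$. Let $\omega\subset Q\times\{\mathrm{pt}\}$ be a curve meeting each $u_k$ once. Both tori $T_k$ are non-integral.

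A *background link* $K$ is a union of non-contractible curves, transverse to $T$, lying in distinct levels outside $I\times R$. Fix one and put $r=|K\cap T|$. For $L\subset I\times R$ define
$$H(L)=\operatorname I^{(2)}(Y,L\cup K,\omega).$$
By (I1), $\mu(\ell)$ is nilpotent on $H(L)$ for every $\ell\in\Lambda$.

A cobordism $S\subset[0,1]\times I\times R$ induces a map $H(S)$, defined up to sign. Here a *dot* on $S$ means that we take a connected sum with a small standard torus and divide the induced map by $2$.

### 4.2. Local relations

**Lemma 4.1.**

1. *Adding an unknotted sphere with $g$ dots, inside a ball disjoint from $S$, multiplies $H(S)$ by a scalar. The scalar is $\pm1$ if $g=1$, and $0$ if $g=0$ or $2$.*
2. *Suppose $U$ bounds a disk disjoint from $L$. Let $\iota_0,\iota_1$ be the undotted and dotted birth maps along this disk, and $\epsilon_0,\epsilon_1$ the death maps. Then $(\iota_0,\iota_1)\colon H(L)^{\oplus2}\to H(L\cup U)$ is an isomorphism, with inverse $(\pm\epsilon_1,\pm\epsilon_0)$.*
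3. *Adding a torus that bounds a solid torus in $[0,1]\times\{0\}\times R$ disjoint from $S$ multiplies $H(S)$ by $0$ or $\pm2$.*

*Proof.* Apply excision [KM1, Theorem 7.7] to $Y\sqcup T^3$, along $T_1$ and a torus fiber of $T^3$. The resulting manifold is $Y$ again. We get an isomorphism
$$H(L)\otimes\operatorname I^{(2)}(T^3,L_0,S^1\times\mathrm{pt})\cong H(L\cup L_0)$$
for links $L_0$ in a collar of $T_1$. Up to sign, it intertwines the maps of cobordisms that avoid the excision tori.

The sphere in (1) and the disk in (2) can be moved into this collar. So (I4) gives (1), and also $\dim H(L\cup U)=2\dim H(L)$. Applying (1) to the four composites $\epsilon_a\iota_b$ gives (2).

For (3), isotope the cobordism so that a meridian disk of the solid torus lies in one time slice, and the torus is a product near its boundary. Insert the relation $\mathrm{id}=\pm\iota_0\epsilon_1\pm\iota_1\epsilon_0$ there. In each of the two terms, the torus becomes an unknotted sphere with one dot. By (1), the factor is $\pm1\pm1$. ∎

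### 4.3. A vanishing theorem

**Proposition 4.2.** *Suppose $r+|L\cap T|$ is odd and $\deg_c(L)\le d$. Then no real number $\lambda>r+d$ is an eigenvalue of $\mu(T)$ on $H(L)$.*

*Proof.* Write $H_\lambda$ for the generalized eigenspace. By (I3) it suffices to show that $E=\bigoplus_uH_\lambda(D_u)$, with its first differential, is acyclic.

Apply Lemma 4.1(2) to the contractible circles, innermost first. This identifies $E$ with $\bigoplus_xH_\lambda(m_x)$, and the entry of the differential from $x$ to $y$ becomes $\pm H(S_{xy})$.

Each sphere in $S_{xy}$ bounds a ball in $[0,1]\times R$ that contains only other spheres. So Lemma 4.1(1) removes the spheres one at a time. In particular, the entry vanishes if some sphere has no dot. By (3.1), the differential does not decrease $j$. Let $\tilde\partial$ be the associated graded differential. Its entries are $\pm H(\partial_{xy})$, and it suffices to show that it is acyclic.

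Fix a sign for the map $H(A)$ of each annular cobordism $A\colon m_x\to m_y$. Let $\mathcal R\subset\operatorname{End}(E)$ consist of the matrices whose entries are integer combinations of these maps. It is a finitely generated abelian group.

Let $A''$ be the annular part of a composite $A'\circ A$. If no torus appears, then $H(A')H(A)=\pm H(A'')$. Otherwise $H(A')H(A)$ is an even multiple of $H(A'')$, by Lemma 4.1(3) applied to innermost tori. Thus $\mathcal R$ is a ring, and modulo $2$ its composition rule is that of $\mathcal T$.

Suppose $A\in\mathcal I$ has through part $n$. The multicurve $n$ is homologous to $L$ modulo $2$. After an isotopy, $T$ meets $n\cup K$ in $|n|_c+r\le d+r$ points, and this number is odd. By (I1), $H_\lambda(n)=0$. Hence $H(A)$ vanishes on $H_\lambda(m_x)$.

Lift the homotopy $\eta$ of Lemma 3.1 to $\tilde\eta\in\mathcal R$, with any choice of signs. The last two paragraphs give
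$$\tilde\partial\tilde\eta+\tilde\eta\tilde\partial=\mathrm{id}+2Z\qquad\text{for some }Z\in\mathcal R.$$
Since $\mathcal R$ is finitely generated over $\mathbb Z$, the eigenvalues of $Z$ are algebraic integers. In particular none equals $-1/2$, so $\mathrm{id}+2Z$ is invertible. A complex with an invertible null-homotopic chain map is acyclic. ∎

## 5. Proof of Theorem 1.5

Put $d=\deg_c(L)\in\{0,1\}$. We must isotope $L$ so that it meets $I\times c$ in at most $d$ points.

### 5.1. Closed surfaces

Let $\Sigma=R$ be closed of genus at least two. By (P3) and induction on the number of components, we may assume that $I\times R\setminus L$ is irreducible.

**Step 1: the background link.** Let $l=|L\cap T|$. Choose $r>l+2$ with $r+l$ odd, and choose $N>r+l+2$. Let $c'$ be a curve meeting $c$ once.

Choose a finite set $\mathcal F$ of non-contractible curves disjoint from $c$ with these properties:

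- it contains a parallel copy of $c$;
- it fills $R\setminus c$;
- its homology classes span $\{y\in H_1(R):y\cdot c=0\}$.

Up to isotopy, $c$ is then the only non-contractible curve that has zero geometric intersection with every member of $\mathcal F$.

Let $K=K_1\cup K_2$, where $K_1$ consists of $r$ coherently oriented copies of $c'$, and $K_2$ consists of $N$ copies of each member of $\mathcal F$. Then $|K\cap T|=r$.

Both $Y$ and $Y\setminus(L\cup K)$ are irreducible. Indeed, suitable levels together with $\partial Q\times e$ are incompressible and cut them into irreducible pieces. From now on $x$ is computed with respect to $L\cup K$.

**Step 2: a connected minimizer.** Among all closed oriented surfaces with class in $[T]+\Lambda$, choose $G$ minimizing $x$. Then $x(G)\le x(T)=r+l$. So each component $G_a$ of $G$ meets $L\cup K$ in at most $r+l+2$ points.

By Mayer–Vietoris, $H_1(Y)=H_1(S^1\times R)\oplus H_1(Q)$. By duality,
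$$H_2(Y)=\mathbb Z[R]\oplus H_1(R)\oplus\Lambda .$$
Here $[c]\in H_1(R)$ corresponds to $[T]$. A class with middle coordinate $y$ has intersection number $\pm y\cdot f$ with a curve $f$ in a level.

By the choice of $N$, the middle coordinate of $[G_a]$ is orthogonal to $\mathcal F$, so it is a multiple of $[c]$. Write
$$[G_a]=p_a[T]+q_a[R]+\ell_a,\qquad\ell_a\in\Lambda .$$
Since $2r>r+l+2$, intersecting with $K_1$ gives $|p_a|\le1$.

The tori $T_k$ are disjoint from $T$ and from the levels, and $T_1\cap T_2$ is a copy of $e$. So $\rho_*$ sends the intersection product of $[G_a]$ and $[G_b]$ to $\pm(p_aq_b-p_bq_a)[c]$ plus a multiple of $[e]$. The components are disjoint, so $p_aq_b=p_bq_a$.

Sum over $a$, using $\sum p_a=1$ and $\sum q_a=0$. This gives $q_b=0$ for every $b$. Some component has $p_a=1$, so its class lies in $[T]+\Lambda$. Replacing $G$ by this component, we may assume that $G$ is connected. It still minimizes $x$ in its homology class.

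**Step 3: $G$ is a torus.** The number $|G\cdot(L\cup K)|$ is odd and at least $r-l\ge3$. Let $g$ be the genus of $G$. By (I2),
$$2g-2+|G\cap(L\cup K)|$$
is an eigenvalue of $\mu(G)$ on $H(L)$. It is also an eigenvalue of $\mu(T)$, since $\Lambda$ acts nilpotently. By Proposition 4.2 it is at most $r+d$.

We have $g\ge1$, because $G$ is non-separating and $Y$ is irreducible. Also $|G\cap K_1|\ge r$, and $G$ meets each component of $K_2$ an even number of times. Since $d\le1$, it follows that
$$g=1,\qquad G\cap K_2=\emptyset,\qquad|G\cap L|\le d.$$
A non-separating torus in an irreducible manifold is incompressible.

**Step 4: the annulus.** Make $G$ transverse to $R_\pm=\{\pm1\}\times R$ and to the levels containing $K_2$. Suppose a circle of $G\cap R_\pm$ is contractible in $R_\pm$. An innermost one bounds a disk in $R_\pm$, and also a disk in $G$. Replace the second disk by a push-off of the first. This reduces the number of circles and creates no intersection with $L\cup K$. So we may assume that $G\cap(I\times R)$ is a union of incompressible annuli.

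The intersection of $G$ with any level is homologous to $c$ in that level. Annuli with both ends on $R_+$ contribute nothing to this class. Hence some annulus $A\subset G$ runs from $R_-$ to $R_+$. Let $c_1\subset R$ be its upper boundary.

Let $f\in\mathcal F$. In a level containing a copy of $f$, the surface $G$ has a non-contractible intersection circle, and this circle is disjoint from $f$. It is also disjoint from $c_1$ on the torus $G$, so the two are parallel in $G$. Applying $\rho$ shows that they are isotopic in $R$. Thus $i(c_1,f)=0$ for all $f\in\mathcal F$, and $c_1$ is isotopic to $c$.

By [Wal, §3], $A$ is isotopic to $I\times c$. Since $|A\cap L|\le d$, the closed case follows.

### 5.2. Surfaces with boundary

There is nothing to prove for a boundary-parallel arc. Otherwise, glue a connected surface $P$ of genus two to $\partial\Sigma$ to obtain a closed surface $R$.

If $c$ is closed, put $\hat c=c$. If $c$ is an arc, put $\hat c=c\cup c^*$, where $c^*\subset P$ is an arc that some closed curve in $P$ crosses once. In both cases $\hat c$ is non-separating and is not isotopic to a component of $\partial\Sigma$.

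By (P2), $\deg_{\hat c}(L)\le d$ in $R$. So there is an annulus $A$ isotopic to $I\times\hat c$ with $|A\cap L|\le d$. We may assume $\partial A=\partial I\times\hat c$.

Consider $A\cap(I\times\partial\Sigma)$. Contractible circles are removed as in Step 4. A non-contractible circle would make $\hat c$ isotopic to a component of $\partial\Sigma$, so there are none. If $c$ is closed, this shows $A\subset I\times\Sigma$, and we are done.

If $c$ is an arc, two arcs of intersection remain. An arc with both ends on the same side of $I\times R$ would give a homotopy of $c$ or $c^*$ into $\partial\Sigma$, rel endpoints. This is impossible, since both are essential. So the two arcs run from bottom to top, and they cut from $A$ a disk in $I\times\Sigma$ with upper edge $c$. Such a product disk is isotopic to $I\times c$ (see [LXZ, Section 3.2]). ∎

## 6. Proof of the main theorem

### 6.1. Moving a link onto a ribbon graph

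Let $F\subset\Sigma$ be ample, non-empty, and without disk components. No complementary region is a disk, or an annulus with both ends on $F$. So $F$ is $\pi_1$-injective, and $\mathcal C(F)\to\mathcal C(\Sigma)$ is injective. Also, $\Sigma$ is neither a sphere nor a closed torus.

**Lemma 6.1.** *Suppose the curve gradings of $\operatorname{APS}(L)$ lie in $\mathbb Z\,\mathcal C(F)$. Then $L$ can be isotoped into $I\times\Sigma'$, where $\Sigma'\supset F$ is a connected subsurface such that every component of $\Sigma'\setminus F$ meets $\partial\Sigma'$. The graded APS homology of $L$ in $\Sigma'$ is the same as in $\Sigma$.*

*Proof.* Suppose a region $W$ misses $\partial\Sigma$. It has positive genus, so it contains a curve $c$ that is crossed once by another curve in $W$. In particular $c$ is not isotopic into $F$.

We have $\deg_c(L)=0$, so Theorem 1.5 moves $L$ into the surface $\Sigma_1$ obtained by cutting along $c$. The map $\mathcal C(\Sigma_1)\to\mathcal C(\Sigma)$ identifies only the two new boundary curves.

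Let $s$ be a curve grading of $L$ in $\Sigma_1$. By (P1) we may make its coefficients non-negative, so that nothing cancels in $\Sigma$. By (P2), every class in $s$ then maps into $\mathcal C(F)$, so it already lies in $\mathcal C(F)$. Repeat this for each region that misses the boundary. ∎

**Lemma 6.2.** *Let $a_1,\dots,a_n$ be disjoint properly embedded arcs with $\deg_{a_i}(L)\le1$. Then $L$ can be isotoped so that it meets each $I\times a_i$ in exactly $\deg_{a_i}(L)$ points.*

*Proof.* Theorem 1.5 gives disks $D_i$ with $\partial D_i=\partial(I\times a_i)$ and $|D_i\cap L|=\deg_{a_i}(L)$. Suppose $D_1,\dots,D_{k-1}$ are already disjoint.

Take a circle of intersection with $D_k$ that is innermost in one of them. It bounds disks $E\subset D_i$ and $E'\subset D_k$. The sphere $E\cup E'$ meets $L$ an even number of times, and each of $E,E'$ meets $L$ at most once. So $|E\cap L|=|E'\cap L|$. Replacing $E'$ by a push-off of $E$ reduces the number of circles.

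Hence the disks can be made disjoint. Since $I\times\Sigma$ is irreducible, they are then simultaneously isotopic to the disks $I\times a_i$. ∎

Now let $F$ be as in Definition 1.1. Let $\nu=(\nu_1,\dots,\nu_p)$ be a choice of crossingless matching in each square. Together with the band cores, the matchings form a closed $1$-manifold $m(\nu)\subset F$.

It crosses the cocore of each band exactly once. So its components are non-contractible and pairwise non-isotopic. None of them backtracks, so the isotopy class of a component determines the cyclic sequence of bands it traverses. Hence the isotopy class of $m(\nu)$ determines $\nu$. Call the gradings $\sum_{\gamma\subset m(\nu)}\pm[\gamma]$ the *gradings of type $\nu$*.

**Proposition 6.3.** *Suppose $\operatorname{APS}(L')\neq0$, and each of its curve gradings has type $\nu$ for some $\nu$. Then $L'$ is isotopic to $L(X_1,\dots,X_p)$ for some tangles $X_i$.*

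*Proof.* By Lemma 6.1 we may assume that every region meets $\partial\Sigma$. Then $\Sigma$ is obtained from a regular neighborhood of $F$ by attaching further bands. We may attach them away from the cocores of the original bands.

The cocores of the new bands have degree $0$. Those of the original bands, extended to the boundary, have degree $1$. Together these arcs cut $\Sigma$ into disks, each containing one square $B_i$. Apply Lemma 6.2. ∎

### 6.2. The homology of $L(X_1,\dots,X_p)$

Let $X$ be a tangle diagram in a square, and let $\nu$ be a crossingless matching of its endpoints. Consider the resolutions of $X$ whose arcs form $\nu$, with labels $\mathbf v_\pm$ on their circles. They span a bigraded complex. Its differential is given by (a) and (b), with arcs playing the role of non-contractible circles. Let $M(X;\nu)$ be its homology.

For the identity matching $\mathbf 1$, this is the sutured Khovanov homology of $X$. Grigsby and Ni [GN, Theorem 1.1] proved that $M(X;\mathbf 1)$ has rank one if and only if $X$ is isotopic to a braid.

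**Lemma 6.4.** *In each curve grading of type $\nu$, the APS homology of $L(X_1,\dots,X_p)$ is $\bigotimes_iM(X_i;\nu_i)$ as a bigraded space. It vanishes in all other curve gradings.*

*Proof.* Each resolution consists of some $m(\nu)$ together with contractible circles inside the squares. A saddle joining two different arcs of a square involves only non-contractible circles, so it acts by zero. Every other saddle preserves $\nu$ and the labels $\mathbf w_\pm$, and acts as in the complex defining $M(X_i;\nu_i)$. The curve grading determines both $\nu$ and these labels. ∎

For a braid $\beta$ on $k$ strands, shift the bigrading so that $M(\beta;\mathbf 1)$ lies in bidegree $(0,0)$. Put
$$\tau(\beta)=\sum_\nu\sum_{h,j}(-1)^hq^j\dim M^{h,j}(\beta;\nu)\cdot\nu .$$
This is an element of the Temperley–Lieb algebra with loop value $q+q^{-1}$. Computing on the chain level shows that $\tau$ is the usual representation $\sigma_i^{\pm1}\mapsto1-q^{\pm1}e_i$.

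For $k\ge2$, its action on diagrams with $k-2$ through strands is the reduced Burau representation with $t=q^2$ [Jon]. In particular, $\tau(\beta)$ determines the exponent sum of $\beta$, through the determinant.

### 6.3. Proofs of the results in the introduction

*Proof of Theorem 1.2.* By Lemma 6.4 and Proposition 6.3, $L'$ is isotopic to some $L(X_1,\dots,X_p)$. For all $\nu$ we then have
$$\bigotimes_iM(X_i;\nu_i)\cong\bigotimes_iM(\beta_i;\nu_i),\tag{6.1}$$
with a bigrading shift independent of $\nu$.

Take every $\nu_i=\mathbf 1$. The right side has rank one, so each $X_i$ is a braid $\beta_i'$ by [GN]. With the normalization above, the shift in (6.1) is zero. Now let one $\nu_i$ vary, keeping the others equal to $\mathbf 1$. This gives bigraded isomorphisms
$$M(\beta_i';\nu_i)\cong M(\beta_i;\nu_i)\qquad\text{for all }i\text{ and }\nu_i.\tag{6.2}$$
Hence $\tau(\beta_i')=\tau(\beta_i)$, which proves (1).

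The Burau representation is faithful on at most three strands [MP] and on four strands [BBB]. This proves (3).

For (2), let $[\![\beta]\!]$ be Bar-Natan's complex of a braid $\beta$ [BN1], normalized as above. We take it in the category of dotted cobordisms over $\mathbb F$ in which two dots on a component give zero.

Remove all circles by delooping [BN2]. Morphisms between the remaining matchings have non-negative degree, and the only ones of degree zero are multiples of identities. The degree zero part of the differential is the direct sum of the complexes defining the $M(\beta;\nu)$. Gaussian elimination therefore replaces $[\![\beta]\!]$ by a homotopy equivalent complex with underlying object $\bigoplus_\nu M(\beta;\nu)\otimes\nu$.

The morphism spaces are finite sets. So by (6.2), only finitely many homotopy types can occur for $[\![\beta_i']\!]$.

It remains to see that each homotopy type comes from at most one braid. Suppose $[\![\beta']\!]\simeq[\![\beta'']\!]$. Then $\beta'^{-1}\beta''$ has exponent sum zero, and its complex is equivalent to that of the trivial braid. So its closure has the same annular Khovanov homology over $\mathbb F$ as the closure of the trivial braid. Baldwin and Grigsby [BG] proved that such a braid is trivial. ∎

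*Proof of Theorem 1.3.* For a curve grading $s$, the number
$$\chi_s(L)=\Big|\sum_{h,j}(-1)^{j-h}\dim\operatorname{APS}^{h,j,s}(L)\Big|$$
is a link invariant. On the chain level, $(-1)^{j-h}$ records the parity of the number of contractible circles. This does not depend on which strand is on top at any crossing. So $\chi_s$ is a homotopy invariant.

Let $F$ be a regular neighborhood of $D$. Give it a square with $k_i=2$ at each crossing, and a square with $k_i=1$ on each crossingless component. By Lemma 6.4, the link given by $D$ has rank one in every grading of every type, and there are $N(D)$ such gradings. The same holds after any crossing changes in $D$.

Thus $\chi_s(L)=1$ in each of these gradings, and $\operatorname{rank}\operatorname{APS}(L)\ge N(D)$.

Suppose equality holds. Then $\operatorname{APS}(L)$ has rank one in these gradings and vanishes in all others. By Proposition 6.3 and Lemma 6.4, $L$ is isotopic to $L(X_1,\dots,X_p)$ with every $M(X_i;\nu_i)$ of rank one. By [GN], each $X_i$ is a braid.

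If $k_i=2$, write $X_i=\sigma_1^n$. The coefficient of $e_1$ in $\tau(\sigma_1^n)$ is
$$\frac{(-q^2)^n-1}{q+q^{-1}},$$
which has exactly $|n|$ non-zero terms. Since $M(X_i;e_1)$ has rank one, $n=\pm1$. ∎

*Proof of Corollary 1.4.* The result is known in genus zero [LXZ] and for the closed torus [XZ2], so we exclude these cases. An embedded knot has rank two.

Suppose $\operatorname{rank}\operatorname{APS}(L)\le2$. By (P1), all its curve gradings are multiples of one class $[\gamma]$. A regular neighborhood $F$ of $\gamma$ is ample. Apply Lemma 6.1, and then apply Lemma 6.2 to the cocores of the new bands, as in the proof of Proposition 6.3. This moves $L$ into $I\times F$. By (P2), the result follows from the case of the annulus. ∎
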